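\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Lotimes}{\otimes^{\mathrm{L}}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}

\begin{document}

\title{Fake K3 supercategories and Gushel--Mukai varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Connected smooth and proper Calabi--Yau categories of dimension $2$ are expected to have the Hochschild homology of a K3 or abelian surface. We show that this fails for categories enriched in super vector spaces, even when the Hochschild homology is purely even. We prove a formula for the Euler number of our examples, and realize each of the values $42-3r$, $0\le r\le 20$, by a supercategory whose Euler form vanishes identically. The case $r=0$ comes from Gushel--Mukai varieties. The question for ordinary categories is not settled here.
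\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the classification of noncommutative K3 surfaces, and what happens to it when morphisms are allowed to have a parity.

\subsection{Background}
Kuznetsov and Perry \cite{KP} attach to a Gushel--Mukai (GM) variety $X$ a subcategory $\cA_X\subset\Db(X)$, which behaves like a K3 or an Enriques surface according to the parity of $\dim X$. Their duality conjecture has since been proved \cite{cones}. The very general GM fourfold was shown to be irrational by Benedetti, Manivel, and Perrin \cite{BMP}, using the method of Katzarkov, Kontsevich, Pantev, and Yu.

A third theme of \cite{KP} is that K3 categories are scarce. The familiar examples all deform to K3 surfaces (see \cite{MS}), which raises two questions about a connected smooth and proper Calabi--Yau category of dimension $2$.
\begin{enumerate}
\item[(a)] Does it have the Hochschild homology of a K3 or abelian surface? In particular, is its Euler number $24$ or $0$, as Noether's formula suggests?
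\item[(b)] Is its numerical Grothendieck group nonzero?
\end{enumerate}

\subsection{Supercategories}
Both questions make sense for dg categories whose morphisms form complexes of super vector spaces. The $\bZ$-grading is retained, so the Calabi--Yau dimension is still an integer. Ordinary dg categories are those in which every morphism is even. We present such categories as perfect modules over dg superalgebras; the definitions are in \S\ref{ss:def}.

\subsection{Main results}
In this setting the answer to both questions is negative, even if no odd class occurs in Hochschild homology.

\begin{theorem}\label{thm:even}
There are connected smooth and proper $2$-Calabi--Yau dg superalgebras $A$ with purely even Hochschild homology and cohomology for which $(\dim\HH^i(A))_{0\le i\le4}$ equals
\[
(1,0,10,0,1)\qquad\text{or}\qquad(1,2,2,2,1).
\]
In the first case the Euler number is $12$, and $A$ can be chosen so that the Euler form on $\Perf(A)$ is identically zero.
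\end{theorem}

The first example belongs to a series, at the end of which stand the GM categories.

\begin{theorem}\label{thm:series}
For every $0\le r\le 20$ there is a connected smooth and proper $2$-Calabi--Yau dg superalgebra $A_r$ with Euler number $42-3r$ and zero Euler form. No two of them are deformation equivalent, and none deforms to the derived category of a K3 or abelian surface. For $r\ge 10$ one can also arrange that $\HH^1(A_r)=0$.

For $r\geq 1$ the superalgebra $A_r$ comes from an involution of a K3 surface, and for $r=0$ from the covering involution of a GM sixfold.
\end{theorem}

The operation behind these examples is classical: one adjoins an odd Clifford generator which implements an involution. It underlies the Brauer--Wall twists of Wall \cite{Wall} and Donovan--Karoubi \cite{DK}, and it is the operation of adding a square to a potential in Kn\"orrer's work \cite{Kn}. Our calculation is a signed version of the usual one for crossed products, see \cite{GJ, Perry}. What we add is its application to (a) and (b).

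\subsection{Further directions}
These results fall short of the main problem. Our examples are not Morita equivalent to ordinary dg algebras (Remark~\ref{rem:notordinary}), so they do not decide (a) or (b) for ordinary categories. Nor do they bear on the stable rationality of GM fourfolds.

They do restrict how (a) and (b) could be proved. No argument valid for dg categories over an arbitrary symmetric tensor category of characteristic $0$ can suffice. This remains so if the argument also uses that Hochschild homology is an ordinary graded vector space.

\subsection{Organization of the paper}
In \S\ref{s:alg} we attach a superalgebra to a dg algebra with involution and compute its invariants. In \S\ref{s:geo} we apply this to surfaces and to GM varieties, and prove the two theorems.

\subsection{Notation and conventions}
We work over $\bC$. Hochschild homology is graded cohomologically, as in \cite{KP}. Thus for a smooth projective variety $X$ we have
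\[
\HH_i(X)\cong\bigoplus_{q-p=i}\mathrm{H}^q(X,\Omega^p_X),
\]
compatibly with automorphisms of $X$. The eigenspaces of an involution of a vector space $V$ are written $V^{\pm}$. For a graded vector space $V$ we put $e(V)=\sum_i(-1)^i\dim V_i$.

\section{Superalgebras from involutions}\label{s:alg}

In this section we show that an involution reversing a Calabi--Yau structure gives rise to a Calabi--Yau superalgebra.

\subsection{Definitions}\label{ss:def}
A \emph{dg superalgebra} $A$ is a dg algebra with a further $\bZ/2$-grading $A=A_\ev\oplus A_\odd$ preserved by the differential. A homogeneous element $a$ has a degree $|a|$ and a parity $p(a)$. Interchanging $a$ and $b$ costs the sign $(-1)^{\langle a,b\rangle}$, where
\[
\langle a,b\rangle=|a||b|+p(a)p(b).
\]
This rule defines $A^{\op}$ and $A^e=A\otimes A^\op$. It makes $A$ a left and a right $A^e$-module by
\begin{equation}\label{eq:actions}
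(a\otimes b)m=(-1)^{\langle b,m\rangle}amb,\qquad
m(a\otimes b)=(-1)^{\langle b,ma\rangle}bma .
\end{equation}
We write $A^\vee$ for the left module dual to the right module $A$.

Modules over $A$ are also $\bZ/2$-graded. We denote by $\rD(A)$ their derived category with even morphisms, by $\Pi$ the change of parity, and by $\Perf(A)$ the thick subcategory generated by $A$ and $\Pi A$. The groups $\Ext^i_A(E,F)$ are super vector spaces, with even part $\Hom(E,F[i])$ and odd part $\Hom(E,\Pi F[i])$. We set
\[
\HH_\bullet(A)=\mathrm{H}^\bullet(A\Lotimes_{A^e}A),\qquad \HH^\bullet(A)=\Ext^\bullet_{A^e}(A,A).
\]

\begin{definition}
A dg superalgebra $A$ is \emph{proper} if $\mathrm{H}^\bullet(A)$ is finite-dimensional, \emph{smooth} if $A\in\Perf(A^e)$, \emph{connected} if $\HH^0(A)=\bC$, and \emph{$2$-Calabi--Yau} if $A\cong A^\vee[-2]$ in $\rD(A^e)$. If $A$ is smooth and proper, its \emph{Euler number} and \emph{Euler form} are
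\begin{align*}
\chi(A)&=e(\HH_\bullet(A)_\ev)-e(\HH_\bullet(A)_\odd),\\
\chi_A(E,F)&=e(\Ext^\bullet_A(E,F)_\ev)-e(\Ext^\bullet_A(E,F)_\odd).
\end{align*}
\end{definition}

When $A_\odd=0$ these are the usual notions. The Calabi--Yau isomorphism is required to be even, so by adjunction it gives even isomorphisms
\begin{equation}\label{eq:dual}
\HH^i(A)\cong\HH_{2-i}(A)^\vee .
\end{equation}

\subsection{The construction}
Let $B$ be an ordinary dg algebra with an automorphism $\sigma$ such that $\sigma^2=1$. Define
\[
A=B\langle\epsilon\rangle=B\oplus B\epsilon,\qquad \epsilon^2=1,\qquad \epsilon b=\sigma(b)\epsilon,
\]
where $\epsilon$ is closed, odd, and of degree $0$. Forgetting the parity gives the crossed product $B\rtimes\bZ/2$. The two differ in the signs in \eqref{eq:actions}, which the next lemma records.

\begin{lemma}\label{lem:signs}
Put $\theta=\epsilon\otimes\epsilon\in A^e$ and $\Lambda=(A^e)_\ev$.
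\begin{enumerate}
\item We have $\Lambda=B^e\rtimes\bZ/2$, where the group is generated by $\theta$ and acts by $\sigma\otimes\sigma$.
\item The functor $M\mapsto M_\ev$ is an equivalence $\rD(A^e)\simeq\rD(\Lambda)$, with inverse $A^e\otimes_\Lambda-$. Here $\rD(\Lambda)$ is the ordinary derived category.
\item If $m\in A$ has parity $p$, then $\theta m=(-1)^p\epsilon m\epsilon$ and $m\theta=(-1)^{p+1}\epsilon m\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Lambda=B^e\oplus B^e\theta$, and $\theta x=(\sigma\otimes\sigma)(x)\theta$ for $x\in B^e$. In computing $\theta^2$, one sign comes from interchanging the two middle factors, and another from the fact that $\epsilon$ squares to $-1$ in $A^\op$. Hence $\theta^2=1$, which proves (1).

The element $u=\epsilon\otimes1$ is a closed odd unit. So every module has the form $M=M_\ev\oplus uM_\ev=A^e\otimes_\Lambda M_\ev$, which proves (2). Part (3) is \eqref{eq:actions} with $a=b=\epsilon$.
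\end{proof}

\begin{proposition}\label{prop:main}
Assume that $B$ is smooth and proper. Then so is $A$, and the following hold.
\begin{enumerate}
\item There are isomorphisms of graded vector spaces
\[
\HH_\bullet(A)_\ev\cong\HH_\bullet(B)^-,\qquad
\HH_\bullet(B\rtimes\bZ/2)\cong\HH_\bullet(B)^+\oplus\HH_\bullet(A)_\odd .
\]
\item If $B$ is connected and $2$-Calabi--Yau, and $\sigma$ acts by $-1$ on $\HH_2(B)$, then $A$ is $2$-Calabi--Yau.
\item The functor $E\mapsto E_\ev$ identifies $\Perf(A)$ with the ordinary category $\Perf(B)$, and
\[
\chi_A(E,F)=\chi_B(E_\ev,F_\ev)-\chi_B(E_\ev,\sigma^*F_\ev).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Properness is clear. By averaging over $\bZ/2$, the $\Lambda$-module $A_\ev=B$ is a direct summand of $\Lambda\otimes_{B^e}B$. The latter is perfect because $B$ is smooth. Hence $A=A^e\otimes_\Lambda B$ is perfect over $A^e$.

(1) By Lemma~\ref{lem:signs},
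\begin{equation}\label{eq:coinv}
A\Lotimes_{A^e}A\cong A\Lotimes_\Lambda B\cong
\bigl((B\Lotimes_{B^e}B)\oplus(B\epsilon\Lotimes_{B^e}B)\bigr)_{\bZ/2},
\end{equation}
where the generator acts by $m\otimes b\mapsto m\theta\otimes\theta b$. Let $c$ be the involution induced by conjugating all factors by $\epsilon$. On the first summand it is the natural action of $\sigma$. By Lemma~\ref{lem:signs}(3), the generator acts by $-c$ on the first summand and by $c$ on the second. The first summand is even and the second is odd, so
\begin{equation}\label{eq:parts}
\HH_\bullet(A)_\ev\cong\HH_\bullet(B)^-,\qquad \HH_\bullet(A)_\odd\cong\HH_\bullet(B,B\epsilon)^+ .
\end{equation}
The same calculation without parity signs applies to $B\rtimes\bZ/2$. It gives \eqref{eq:coinv} with the generator acting by $c$ on both summands. This proves (1).

(2) The even part of $A^\vee$ is $B^\vee$, on which $(\theta\varphi)(b)=\varphi(b\theta)=-\varphi(\sigma b)$. Therefore
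\[
\Hom_{\rD(A^e)}(A,A^\vee[-2])=\Hom_{\rD(\Lambda)}(B,B^\vee[-2])=\Hom_{\rD(B^e)}(B,B^\vee[-2])^-,
\]
where the last eigenspace is for the natural action of $\sigma$. By assumption, the space $\Hom_{\rD(B^e)}(B,B^\vee[-2])=\HH_2(B)^\vee$ is a line spanned by an isomorphism, and $\sigma$ acts on it by $-1$. The corresponding morphism $A\to A^\vee[-2]$ is a quasi-isomorphism on even parts. It is therefore an isomorphism by Lemma~\ref{lem:signs}(2).

(3) Since $\epsilon$ is a closed odd unit of $A$, the proof of Lemma~\ref{lem:signs}(2) gives the equivalence. Moreover $(\Pi F)_\ev=\epsilon F_\ev\cong\sigma^*F_\ev$, and the formula follows.
\end{proof}

\subsection{The Euler number}
The following formula replaces Noether's.

\begin{proposition}\label{prop:euler}
Assume that $B$ is smooth and proper, and set $t=e(\HH_\bullet(B)^+)-e(\HH_\bullet(B)^-)$. Then
\[
e(\HH_\bullet(A)_\ev)=\tfrac12(\chi(B)-t),\qquad e(\HH_\bullet(A)_\odd)=t,\qquad \chi(A)=\tfrac12(\chi(B)-3t).
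\]
In particular, if $\HH_\bullet(A)$ is purely even then $\chi(A)=\chi(B)/2$.
\end{proposition}

\begin{proof}
The first equality follows from \eqref{eq:parts}. The twisted Hochschild complex computing $\HH_\bullet(B,B\epsilon)$ is paracyclic, and its Connes operator is a homotopy between $c$ and the identity \cite{GJ}. So \eqref{eq:parts} gives $\HH_\bullet(A)_\odd\cong\HH_\bullet(B,B\epsilon)$.

For a perfect bimodule $M$ over a smooth and proper dg algebra $B$, the Lefschetz formula of \cite{Lunts} says that $e(\HH_\bullet(B,M))$ is the alternating trace of the action of $M$ on $\HH_\bullet(B)$. For $M=B\epsilon$ this trace is $t$. The remaining statements follow.
\end{proof}

\section{Geometric examples}\label{s:geo}

In this section we apply the construction to involutions of varieties.

\subsection{Setup}
Let $\iota$ be an involution of a smooth projective variety $X$, preserving an admissible subcategory $\cA\subset\Db(X)$. Choose a classical generator $G_0$ of $\cA$, and give $G=G_0\oplus\iota^*G_0$ its natural equivariant structure. Let $B$ be the dg algebra of all endomorphisms of an equivariant injective resolution of $G$.

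Then $B$ is smooth and proper \cite{Orlov}, and it carries an involution $\sigma$ induced by $\iota$. Moreover
\[
\Perf(B)\simeq\cA,\qquad \Perf(B\rtimes\bZ/2)\simeq\cA^{\bZ/2}.
\]
The second equivalence holds because the equivariant object induced from $G$ generates $\cA^{\bZ/2}$ and has endomorphism algebra $B\rtimes\bZ/2$. We put $A(\cA,\iota)=B\langle\epsilon\rangle$, and write $A(X,\iota)$ when $\cA=\Db(X)$.

\begin{lemma}\label{lem:zero}
If $\iota$ fixes every rational Hodge class on $X$, then the Euler form of $A(\cA,\iota)$ is zero.
\end{lemma}

\begin{proof}
For $F\in\cA$, the objects $F$ and $\iota^*F$ have the same Chern character in cohomology. So $\chi(E,F)=\chi(E,\iota^*F)$ by Riemann--Roch, and Proposition~\ref{prop:main}(3) applies.
\end{proof}

Below, $a|b$ denotes a super vector space with even part of dimension $a$ and odd part of dimension $b$. We list the groups $\HH_i$ for $-2\le i\le2$; all others vanish. The lists are symmetric, so by \eqref{eq:dual} they also describe $\HH^0,\dots,\HH^4$.

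\subsection{K3 surfaces}
Let $\iota$ be an involution of a projective K3 surface $S$ acting by $-1$ on the holomorphic $2$-form, and let $r$ be the rank of $\mathrm{H}^2(S,\bZ)^\iota$. The fixed locus $C$ is a smooth curve, possibly empty or disconnected. Let $k$ be the number of its components and $g$ the sum of their genera.

\begin{proposition}\label{prop:k3}
The superalgebra $A=A(S,\iota)$ is connected, smooth, proper, and $2$-Calabi--Yau, with
\[
\HH_\bullet(A)=\bigl(1|0,\ 0|g,\ (20-r)|2k,\ 0|g,\ 1|0\bigr),\qquad\chi(A)=42-3r .
\]
\end{proposition}

\begin{proof}
The algebra $B$ is connected and $2$-Calabi--Yau, and $\iota$ acts by $-1$ on $\HH_{\pm2}(S)$. So Proposition~\ref{prop:main} applies. The space $\HH_0(S)$ has dimension $22$, and its invariant part has dimension $r+2$. This gives the even part.

The quotient $S/\iota$ is smooth, and by \cite[Theorem~4.1]{cyclic} the category $\Db(S)^{\bZ/2}$ has a semiorthogonal decomposition with components $\Db(S/\iota)$ and $\Db(C)$. Since $\HH_\bullet(S/\iota)=\HH_\bullet(S)^+$, additivity \cite[Theorem~2.8]{KP} and Proposition~\ref{prop:main}(1) give $\HH_\bullet(A)_\odd\cong\HH_\bullet(C)$.

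Connectedness now follows from \eqref{eq:dual}. Finally $t=2r-20$, so Proposition~\ref{prop:euler} gives the Euler number.
\end{proof}

\subsection{GM varieties}
A projective K3 surface has an invariant ample class, so $r\geq1$ above. The missing value is supplied by GM categories.

Let $X$ be a special GM variety of dimension $n=4$ or $6$. It is a double cover of a smooth linear section $M$ of $\mathrm{Gr}(2,5)$, branched along a GM variety $X^\op$ of dimension $n-1$. Every GM sixfold has this form. The covering involution $\iota$ preserves $\cA_X$. We use the following facts from \cite[Lemma~2.2 and Propositions~2.3, 2.6, 2.7, 2.9]{KP}.
\begin{enumerate}
\item[(i)] The category $\Db(M)$ has a full exceptional collection of length $2(n-1)$, and $\cA_X$ is the orthogonal to $2(n-2)$ exceptional bundles pulled back from $M$.
\item[(ii)] The category $\cA_X$ is $2$-Calabi--Yau, and $\HH_\bullet(\cA_X)$ has dimensions $(1,0,22,0,1)$.
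\item[(iii)] We have $\cA_X^{\bZ/2}\simeq\cA_{X^\op}$, and $\HH_\bullet(\cA_{X^\op})$ has dimensions $(0,10,2,10,0)$.
\end{enumerate}
The Calabi--Yau isomorphism and the equivalence come from Fourier--Mukai kernels \cite{CY, cyclic}, so they hold at the dg level.

\begin{proposition}\label{prop:gm}
The superalgebra $A=A(\cA_X,\iota)$ is connected, smooth, proper, and $2$-Calabi--Yau, with
\[
\HH_\bullet(A)=\bigl(1|0,\ 0|10,\ 20|0,\ 0|10,\ 1|0\bigr),\qquad\chi(A)=42 .
\]
If $X$ is a very general GM sixfold, then its Euler form is zero.
\end{proposition}

\begin{proof}
By (i), the space $\HH_\bullet(X)^+=\HH_\bullet(M)$ has dimension $2(n-1)$ and lies in degree $0$. The exceptional bundles account for $2(n-2)$ of these dimensions. Hence $\HH_\bullet(\cA_X)^+=\bC^2$, placed in degree $0$.

By (ii), the space $\HH_\bullet(\cA_X)^-$ then has dimensions $(1,0,20,0,1)$. In particular $\iota$ acts by $-1$ on $\HH_2(\cA_X)$. The first assertion now follows from Proposition~\ref{prop:main}, (iii), and \eqref{eq:dual}.

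On a very general GM sixfold, all rational Hodge classes come from the Grassmannian \cite[Lemma~2.22 and proof of Proposition~2.25]{KP}. So Lemma~\ref{lem:zero} gives the second assertion.
\end{proof}

\subsection{Proofs of the theorems}
We need three facts from Nikulin's classification \cite{Nikulin} of the pairs $(S,\iota)$ considered above.
\begin{itemize}
\item Every value $1\le r\le20$ occurs.
\item For $r=10$ there is a family with $C=\varnothing$, namely the covers of Enriques surfaces. For each $11\le r\le20$ there is a family with $g=0$.
\item A very general member of each family has $\mathrm{Pic}(S)=\mathrm{H}^2(S,\bZ)^\iota$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Let $S$ be the K3 cover of a very general Enriques surface. Then $r=10$ and $k=g=0$, so Proposition~\ref{prop:k3} and Lemma~\ref{lem:zero} give the first example.

For the second, let $S=E_1\times E_2$ be a product of elliptic curves, and let $\iota(x,y)=(x+\tau,-y)$ with $\tau$ of order $2$. We have $\mathrm{H}^\bullet(S)^-=\mathrm{H}^\bullet(E_1)\otimes\mathrm{H}^1(E_2)$. So the Poincar\'e polynomial of $\HH_\bullet(S)^-$ is
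\[
(z^{-1}+2+z)(z^{-1}+z)=z^{-2}+2z^{-1}+2+2z+z^2 .
\]
In particular $\iota$ acts by $-1$ on $\HH_2(S)$. Since $\iota$ acts freely, $\Db(S)^{\bZ/2}\simeq\Db(S/\iota)$, and this category has Hochschild homology $\HH_\bullet(S)^+$. By Proposition~\ref{prop:main} and \eqref{eq:dual}, the superalgebra $A(S,\iota)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:series}]
Define $A_0$ by Proposition~\ref{prop:gm}, using a very general GM sixfold. For $r\ge1$ let $A_r=A(S,\iota)$, where $(S,\iota)$ is very general in a family with invariant rank $r$. If $r\geq10$, choose the family with $g=0$. The assertions on Euler numbers, Euler forms, and $\HH^1$ follow from Propositions~\ref{prop:k3} and \ref{prop:gm} and Lemma~\ref{lem:zero}.

It remains to treat deformations. Consider a smooth and proper dg superalgebra over a commutative $\bC$-algebra. The even part of its Hochschild complex is a perfect complex whose formation commutes with base change. Hence $e(\HH_\bullet(-)_\ev)$ is locally constant in families. This number equals $22-r$ for $A_r$, whereas it is $24$ for a K3 surface and $0$ for an abelian surface. These values are pairwise distinct.
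\end{proof}

\begin{remark}\label{rem:notordinary}
If $A_\odd=0$, then $\Perf(A)$ is the product of two categories interchanged by $\Pi$. In our examples, Proposition~\ref{prop:main}(3) identifies $\Perf(A)$ with $\Db(S)$ or $\cA_X$, and these are indecomposable \cite[Proposition~2.16]{KP}. So the parity cannot be removed, even though in Theorem~\ref{thm:even} it leaves no odd class in Hochschild homology or cohomology.
\end{remark}

\end{document}
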